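\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoNo}{Theorem}
\newtheorem*{propNo}{Proposition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\zll}{\mathbb{Z}_{(\ell)}}
\newcommand{\zpi}{\mathbb{Z}[\tfrac{1}{p}]}
\newcommand{\uC}{\underline{C}}
\newcommand{\ldh}{\ell dh}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cor}

\title{A short proof of Kelly's cdh vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
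\maketitle

\section{Introduction}

\subsection{Main results}

The subject of this note is the following theorem of Kelly.

\begin{theoNo}[{Theorem~\ref{theo:main}, cf. \cite[Theorem 5.3.1]{Kel13}}]
Let $k$ be a perfect field, $p$ its exponential characteristic, and $F$ a presheaf with transfers on separated $k$-schemes of finite type. If $F_{cdh} \otimes \zpi = 0$, then the complex $\uC_*(F|_{Sm(k)})_{Nis} \otimes \zpi$ of Nisnevich sheaves on $Sm(k)$ is acyclic.
\end{theoNo}

This is the central theorem of \cite{Kel13}. It allows one, after inverting $p$, to drop resolution of singularities from the theory of bivariant cycle cohomology, from duality for Voevodsky motives, and from Suslin's comparison of higher Chow groups with {\'e}tale cohomology.

Assuming resolution of singularities, the integral statement is due to Friedlander and Voevodsky (\cite[Theorem 5.5]{FV00}, \cite[Theorem 4.1.2]{Voe00}), who reduce it to blow-ups with smooth centres. Kelly's proof \cite{Kel13, Kel17} uses Gabber's alterations instead, and has two halves. One compares cdh cohomology with the cohomology of a finer topology, the $\ldh$ topology. The other equips the motivic cohomology spectrum with traces over singular schemes, by means of homotopy $K$-theory and the slice filtration. The halves are joined by cdh descent in the stable homotopy category, which rests on Ayoub's proper base change theorem. The simplest treatment known to us is obtained from \cite{Kel19}, which shortens the first half using valuation rings and leaves the rest in place. A formalised proof of resolution in positive characteristic has recently been announced (see \cite[Remark 2]{PS26}). A strong enough resolution theorem would feed into the argument of Friedlander and Voevodsky, but we use nothing of the kind.

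Our proof needs neither half, and it does not use the stable homotopy category, $K$-theory, slices, hypercovers, or the cohomology of any singular scheme. We apply Gabber's theorem to the simplex carrying a given cycle, and then invoke the following statement, which holds with integral coefficients.

\begin{propNo}[{Proposition~\ref{prop:key}}]
Let $H$ be a homotopy invariant Nisnevich sheaf with transfers, $S$ a smooth connected $k$-scheme, and $D$ the union of the proper faces of $X = \Delta^n \times S$. Let $\pi: Y \to X$ be an alteration such that $Y$ is smooth and $E = \pi^{-1}(D)_{red}$ is a strict normal crossings divisor. Then $\deg \pi$ annihilates the kernel of
\[ \pi^*: H^n_{Nis}(X, H_{X,D}) \to H^n_{Nis}(Y, H_{Y,E}), \]
where $H_{X,D}$ and $H_{Y,E}$ are the sheaves of sections of $H$ vanishing on each component of $D$ and of $E$ respectively.
\end{propNo}

We quote three substantial results: Gabber's theorem, Voevodsky's theorem on homotopy invariance of cohomology, and D{\'e}glise's description of homotopy invariant sheaves with transfers by Rost's cycle modules. The last two concern sheaves on smooth schemes and say nothing about cdh descent. All three also underlie Kelly's proof, the third by way of \cite{Deg13}. The one extra thing we take from them is the clause of Gabber's theorem which makes the boundary a normal crossings divisor.

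\subsection{Outline}

Localise at a prime $\ell \neq p$. Suppose that $H$ is the lowest nonzero homology sheaf of $\uC_*(F)_{Nis}$, and that it sits in degree $n$. An $n$-cycle over $S$ can be represented by a section $s$ of $F$ on $X = \Delta^n \times S$ which vanishes on the faces. Such a section defines a class in $H^n(X, H_{X,D}) \cong H(S)$, and it is enough to show that these classes are zero. By hypothesis and Gabber's theorem, $s$ becomes Nisnevich locally zero on an alteration $(Y,E)$ of degree prime to $\ell$. Its class then dies on $Y$, because the functor $G \mapsto G_{Y,E}$ is exact. By the proposition, the class was already zero on $X$.

To prove the proposition we multiply sections of $H$ by the symbol $\{-t_1/t_0, \dots, -t_n/t_0\}$. If a section vanishes on the boundary, the product has no residues. In this way relative cohomology maps to a subcomplex of Rost's complex, where there is a proper push-forward, and Weil reciprocity shows that on $X$ no information is lost.

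Several of these devices are borrowed. The symbol, and its behaviour at infinity, come from Nesterenko and Suslin's computation of $CH^n(K,n)$ \cite{NS89}. Pairings of Milnor symbols with top Nisnevich cohomology are familiar from Kato and Saito \cite{KS86} and, for sheaves with transfers, from R{\"u}lling and Saito \cite{RS21}; there the vanishing condition is placed on the symbol rather than on the section. The passage to the lowest homology sheaf and the use of a double Suslin complex go back to \cite{FV00} and \cite{SV96}. The local linearisation in Lemma~\ref{lemm:split} is the one used for homotopy purity in \cite{MV99}. What we believe to be new is the reduction of the theorem to the proposition above, and the combination of these devices which proves it.

Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:relative} studies the sheaves $G_{Y,E}$, Section~\ref{sec:trace} proves the proposition, and Section~\ref{sec:vanishing} proves the theorem. We end with the variant for the $\ldh$ topology, which is the form in which Kelly's argument produces the result.

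\subsection{Notation and conventions}

Throughout, $k$ is a perfect field of exponential characteristic $p$.
\begin{enumerate}
\item[] $Sch(k)$ denotes the separated $k$-schemes of finite type, and $Sm(k)$ the smooth ones.
\item[] \emph{Sheaf} means Nisnevich sheaf of abelian groups, and all cohomology is Nisnevich cohomology. The objects of the small site $T_{Nis}$ are the separated {\'e}tale $T$-schemes of finite type.
\item[] An \emph{alteration} is a proper, surjective, generically finite morphism of integral schemes.
\item[] $\Delta^n = \Spec k[t_0, \dots, t_n]/(\sum t_i - 1)$. For a presheaf $F$, the Suslin complex $\uC_*(F)$ has terms $\uC_n(F) = F(\Delta^n \times -)$ and homology presheaves $h_n(F)$.
\item[] $T^{(q)}$ is the set of points of codimension $q$ of $T$, and $\kappa(x)$ is the residue field of $x$.
\end{enumerate}

\section{Preliminaries} \label{sec:prelim}

\subsection{Covers and alterations --- After Voevodsky, Gabber}

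\begin{theo}[{\cite[2.19, 13.1, 13.8]{MVW06}}] \label{theo:voe}
Let $F$ be a presheaf with transfers on $Sm(k)$. Each $h_n(F)$ is homotopy invariant, and $h_n(F)_{Nis}$ is a homotopy invariant sheaf with transfers. For every homotopy invariant sheaf with transfers $H$, the presheaves $H^j(-,H)$ on $Sm(k)$ are homotopy invariant.
\end{theo}

\begin{lemm}[{\cite[12.28]{MVW06}}] \label{lemm:cdh}
Let $V \to X$ be a cdh cover of an integral $X \in Sch(k)$. There are an alteration $X' \to X$ of degree one and a Nisnevich cover $W \to X'$ such that $W \to X$ factors through $V$.
\end{lemm}

Indeed, the reference refines $V$ by a Nisnevich cover of a proper cdh cover of $X$. In the latter, take for $X'$ the closure of a lift of the generic point.

\begin{theo}[{Gabber \cite[Introduction, Th{\'e}or{\`e}me 3(1)]{ILO14}}] \label{theo:gabber}
Let $X' \in Sch(k)$ be integral, $Z \subsetneq X'$ a closed subset, and $\ell \neq p$ a prime. There is an alteration $Y \to X'$ of degree prime to $\ell$ such that $Y$ is smooth over $k$ and the preimage of $Z$ is the support of a strict normal crossings divisor.
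\end{theo}

The reference gives smoothness over a finite extension of $k$, which is the same thing since $k$ is perfect.

\subsection{Cycle modules --- After Rost, D{\'e}glise}

A cycle module $M$ over $k$ \cite{Ros96} assigns to every finitely generated field $L/k$ a graded module $M(L) = \bigoplus_{j \in \ZZ} M_j(L)$ over the Milnor ring $K^M_*(L)$. It has restrictions along field extensions, corestrictions $\cores_{L'/L}$ along finite extensions, and residues $\partial_v: M_j(L) \to M_{j-1}(\kappa(v))$ at discrete valuations of geometric type. We use the following properties.
\begin{enumerate}
\item[(M1)] Restriction and corestriction for $L'/L$ are $K^M_*(L)$-linear. For $L'/L$ finite, restriction followed by corestriction is multiplication by $[L':L]$ \cite[Section 1]{Ros96}.
\item[(M2)] If $u$ is a unit at $v$ then $\partial_v(\{u\} b) = -\{\bar u\} \partial_v(b)$ \cite[R3e]{Ros96}.
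\item[(M3)] If $L/K$ has transcendence degree one, then $\sum_v \cores_{\kappa(v)/K} \partial_v = 0$ on $M(L)$, the sum being over the places of $L/K$ \cite[2.2]{Ros96}.
\item[(M4)] For $T$ separated of finite type over a finitely generated field $K/k$, the group $\bigoplus_{x \in T} M(\kappa(x))$ is a complex. For $y$ of codimension one in $\overline{\{x\}}$, the $(x,y)$ component of the differential $d$ is $\partial^x_y = \sum_v \cores_{\kappa(v)/\kappa(y)} \partial_v$, where $v$ runs over the points above $y$ in the normalisation of $\overline{\{x\}}$. The other components are zero. Restrictions define a pull-back along {\'e}tale morphisms. Corestrictions, taken at the points where the residue extension is finite, define a push-forward along proper morphisms. Both are maps of complexes, and they commute in cartesian squares \cite[3.2--3.5, 4.1, 4.6]{Ros96}.
\end{enumerate}

\begin{theo}[{\cite{Deg11}}] \label{theo:deglise}
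Let $H$ be a homotopy invariant sheaf with transfers on $Sm(k)$. There is a cycle module $M$ over $k$ such that, for connected $U \in Sm(k)$,
\[ H(U) = \{ b \in M_0(k(U)) : \partial_y b = 0 \textrm{ for all } y \in U^{(1)} \}. \]
Pull-back along a dominant morphism is given by restriction in $M$. If $Z \subset U$ is a smooth connected divisor with generic point $y$, and $\varpi$ is a uniformiser at $y$, then
\begin{equation} \label{equa:spec}
b|_Z = \partial_y(\{-\varpi\} b) \qquad \textrm{ for } b \in H(U).
\end{equation}
\end{theo}

In the language of \cite{Deg11}, $H$ is the degree zero part of a homotopy module (Section 1 there, by Voevodsky's cancellation theorem), and the main theorem identifies every homotopy module with Rost's functor $A^0(-,M)$ for some $M$. The two descriptions of pull-back on $A^0(-,M)$ follow from \cite[12.2, 12.4]{Ros96}.

In Milnor $K$-theory we use anticommutativity, the relation $\{w,-w\} = 0$, and the relation
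\begin{equation} \label{equa:steinberg}
\{w_1, \dots, w_r\} = 0 \quad \textrm{ whenever } w_1 + \dots + w_r = 1
\end{equation}
of \cite[Lemma 1.3]{Mil70}.

\section{Sections vanishing along a divisor} \label{sec:relative}

In this section we show that imposing vanishing along a normal crossings divisor is an exact operation on sheaves, and we compute the resulting cohomology for a simplex.

\begin{defi}
A \emph{pair} $(Y,E)$ is a scheme $Y \in Sm(k)$ together with a strict normal crossings divisor $E$, possibly empty. We write $E_j$ for the components of $E$, and $E_J = \bigcap_{j \in J} E_j$ for their intersections, which are smooth. Let $G$ be a sheaf on $Sm(k)$. For $Z \subset Y$ smooth and closed, $G_Z$ denotes the sheaf $U \mapsto G(U \times_Y Z)$ on $Y_{Nis}$, and we set
\[ G_{Y,E} = \ker \Bigl( G_Y \to \bigoplus_j G_{E_j} \Bigr). \]
\end{defi}

If $(X,D)$ is another pair and $\pi: Y \to X$ satisfies $E = \pi^{-1}(D)_{red}$, then each component of $E$ maps into a component of $D$. So pull-back gives a map $G_{X,D} \to \pi_* G_{Y,E}$, natural in $G$, and hence maps $\pi^*$ on cohomology.

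\begin{lemm} \label{lemm:split}
Let $(Y,E)$ be a pair, $y \in Y$, and $\Lambda = \{ j : y \in E_j \}$. The stalk $A$ of $G_Y$ at $y$ has a decomposition $A = \bigoplus_{T \subset \Lambda} A_T$, natural in $G$, such that for $J \subset \Lambda$ the restriction $A \to (G_{E_J})_y$ is identified with the projection onto $\bigoplus_{T \supset J} A_T$. Consequently $(G_{Y,E})_y = A_\varnothing$, and the functor $G \mapsto G_{Y,E}$ is exact.
\end{lemm}

\begin{proof}
Near $y$, choose an {\'e}tale map $Y \to \AA^\Lambda \times \AA^m$ under which $E_j$ is the preimage of the $j$th coordinate hyperplane, for each $j \in \Lambda$. Then $E_\Lambda$ is {\'e}tale over $\AA^m$, so $\AA^\Lambda \times E_\Lambda$ is also {\'e}tale over $\AA^\Lambda \times \AA^m$. The points $y \in Y$ and $(0,y) \in \AA^\Lambda \times E_\Lambda$ have the same image and the same residue extension. Their henselisations are therefore isomorphic over $\AA^\Lambda \times \AA^m$, and we may assume that $Y = \AA^\Lambda \times E_\Lambda$.

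Setting the $j$th coordinate to zero is now a retraction of $Y$ onto $E_j$ which fixes $y$. These retractions induce commuting idempotents $e_j$ of $A$, and $A \to (G_{E_J})_y$ is surjective with the same kernel as $\prod_{j \in J} e_j$. Take $A_T$ to be the image of $\prod_{j \in T} e_j \prod_{j \in \Lambda - T} (1 - e_j)$. Finally, $G \mapsto A_\varnothing$ is exact because it is a direct summand of the exact functor $G \mapsto A$. This applies at every point of every scheme in $Y_{Nis}$.
\end{proof}

From now on $n \geq 0$ is an integer, $S \in Sm(k)$ is connected, and $(X,D)$ is the pair
\[ X = \Delta^n \times S, \qquad D = \{ t_0 \cdots t_n = 0 \}. \]
A nonempty subset $I = \{ i_0 < \dots < i_a \}$ of $\{0, \dots, n\}$ defines the face $X_I = \{ t_j = 0 \textrm{ for } j \notin I \}$, which we identify with $\Delta^a \times S$ using the order of $I$.

\begin{defi}
For a sheaf $G$ on $Sm(k)$, the \emph{face complex} $\Phi^\bullet(G)$ on $X_{Nis}$ has terms
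\[ \Phi^q(G) = \bigoplus_{|I| = n - q + 1} G_{X_I}, \qquad 0 \leq q \leq n. \]
On $G_{X_I}$, its differential $\delta$ is the sum over $m$ of $(-1)^m$ times the restriction to $X_{I - i_m}$.
\end{defi}

\begin{lemm} \label{lemm:face}
The complex $\Phi^\bullet(G)$ is a resolution of $G_{X,D}$. If $H$ is a homotopy invariant sheaf with transfers, then the inclusion of the summand $H_{X_{\{0\}}} \subset \Phi^n(H)$ induces an isomorphism
\[ \varepsilon: H(S) \stackrel{\sim}{\to} H^n(X, H_{X,D}). \]
\end{lemm}

\begin{proof}
By Lemma~\ref{lemm:split}, a stalk of $\Phi^\bullet(G)$ is a direct sum of complexes indexed by $T \subset \Lambda$. The complex for $T$ has one copy of $A_T$ in degree $|J|$ for each $J \subset T$. If $T$ contains an element $j$, this complex is a shifted cone of an isomorphism, from the copies with $j \notin J$ to those with $j \in J$, and so it is acyclic. Only $A_\varnothing$ remains, in degree zero.

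By Theorem~\ref{theo:voe} we have $H^j(X, H_{X_I}) = H^j(X_I, H) = H^j(S,H)$. So the $j$th row of the spectral sequence $E_1^{q,j} = H^j(X, \Phi^q(H)) \Rightarrow H^{q+j}(X, H_{X,D})$ is the cellular chain complex of an $n$-simplex with coefficients in $H^j(S,H)$. Its only homology is $H^j(S,H)$ in the column $q = n$, carried by any one vertex.
\end{proof}

\section{A trace for the simplex} \label{sec:trace}

The goal of this section is the following proposition.

\begin{prop} \label{prop:key}
Let $H$ be a homotopy invariant sheaf with transfers, $(Y,E)$ a pair, and $\pi: Y \to X$ an alteration with $E = \pi^{-1}(D)_{red}$. Then $\deg \pi$ annihilates the kernel of
\[ \pi^*: H^n(X, H_{X,D}) \to H^n(Y, H_{Y,E}). \]
\end{prop}

We fix a cycle module $M$ for $H$ as in Theorem~\ref{theo:deglise}. Let $K = k(S)$, and write $U_K$ for the generic fibre of an $S$-scheme $U$. If $U$ is {\'e}tale over $X$ or $Y$, then $U_K$ is regular, of finite type over $K$, and of pure dimension $n$.

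\subsection{The symbols of the faces}

For $I = \{ i_0 < \dots < i_a \}$, and any field over $X$ in which the $t_i$ with $i \in I$ are nonzero, put
\[ \sigma_I = \{ -t_{i_1}/t_{i_0}, \dots, -t_{i_a}/t_{i_0} \} \in K^M_a. \]
Thus $\sigma_I = 1$ when $a = 0$. We write $\sigma = \sigma_{\{0, \dots, n\}}$. For a point $x$ of an $X$-scheme, the set $I(x) = \{ i : t_i(x) \neq 0 \}$ is nonempty, and we write $\sigma_x = \sigma_{I(x)} \in K^M_*(\kappa(x))$.

\begin{lemm} \label{lemm:symbol}
\ 
\begin{enumerate}
\item For every $i \in I$ we have $\sigma_I = \pm \prod_{j \in I - i} \{ -t_j/t_i \}$.
\item If $a \geq 1$, $0 \leq m \leq a$ and $i = \min(I - i_m)$, then $\sigma_I = (-1)^{m-1} \{ -t_{i_m}/t_i \} \, \sigma_{I - i_m}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $i \in I - i_0$ and $w = -t_i/t_{i_0}$. Then $-t_{i_0}/t_i = w^{-1}$ and $-t_j/t_i = (-t_j/t_{i_0})(-w)^{-1}$. As $\{w,-w\} = 0$, we obtain
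\[ \{ -t_{i_0}/t_i \} \prod_{j \in I - \{i_0, i\}} \{ -t_j/t_i \} = - \{ -t_i/t_{i_0} \} \prod_{j \in I - \{i_0, i\}} \{ -t_j/t_{i_0} \}, \]
the products being taken in increasing order. This gives (1), and for $i = i_1$ it gives the case $m = 0$ of (2). The cases $m \geq 1$ are anticommutativity.
\end{proof}

\subsection{A subcomplex of Rost's complex}

The scheme $X_K = \Delta^n_K$ is not proper, so the sum of the corestrictions at its closed points does not kill boundaries in Rost's complex. We repair this by keeping only the multiples of the symbols $\sigma_x$.

\begin{defi}
Let $T$ be $X$ or $Y$. For $U \in T_{Nis}$ and $0 \leq q \leq n$, set
\[ R^q_T(U) = \bigoplus_{x \in U_K^{(q)}} \bigl( \sigma_x \cdot M(\kappa(x)) \bigr) \cap M_{n-q}(\kappa(x)). \]
\end{defi}

\begin{lemm} \label{lemm:R}
\ 
\begin{enumerate}
\item The differential $d$ of (M4) makes $R_T$ a complex of sheaves on $T_{Nis}$, and $H^j(U, R^q_T) = 0$ for all $j > 0$ and $U \in T_{Nis}$.
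\item Proper push-forward defines a map of complexes $\Tr_\pi: \pi_* R_Y \to R_X$.
\item The map $\sum_x \cores_{\kappa(x)/K}: R^n_X(X) \to M_0(K)$ vanishes on $dR^{n-1}_X(X)$. It therefore defines
\[ \Tr_X: \HH^n(X, R_X) = H^n(R_X(X)) \to M_0(K). \]
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $y$ have codimension one in $\overline{\{x\}}$, so that $I(y) \subset I(x)$. Choose $i \in I(y)$. By Lemma~\ref{lemm:symbol}(1), $\sigma_x$ is a multiple of $\prod_{j \in I(y) - i} \{ -t_j/t_i \}$. The entries of this symbol are units at $y$, and its value at $y$ is $\pm \sigma_y$. By (M2) and (M1), $\partial^x_y$ therefore sends multiples of $\sigma_x$ to multiples of $\sigma_y$. {\'E}tale pull-back preserves multiples of the symbols by (M1). So $R_T$ is a complex of presheaves.

The presheaf $R^q_T$ is the direct sum over $x \in T_K^{(q)}$ of the direct images of additive presheaves on $(\Spec \kappa(x))_{Nis}$. Every cover in this last site splits, so each summand is a sheaf with no higher cohomology on any $U$. As $U$ is noetherian, the same holds for the direct sum.

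(2) The symbols are pulled back from $X$, so by (M1) corestriction preserves their multiples. Now apply (M4).

(3) Let $x$ be the generic point of a curve in $\Delta^n_K$, and let $b \in \sigma_x M(\kappa(x))$. By (M3) it suffices to show that $\partial_v b = 0$ for each place $v$ of $\kappa(x)/K$ with no centre on $\Delta^n_K$. Choose $i \in I(x)$ with $v(t_i)$ minimal. Since $v$ has no centre, $v(t_i) < 0$. The elements $w_j = -t_j/t_i$ for $j \in I(x) - i$ are integral at $v$, and their sum $1 - 1/t_i$ reduces to $1$. If $w_{j_1}, \dots, w_{j_r}$ are the units among them, then $\bar w_{j_1} + \dots + \bar w_{j_r} = 1$. By Lemma~\ref{lemm:symbol}(1), $b$ is a multiple of $\{ w_{j_1}, \dots, w_{j_r} \}$. By (M2), $\partial_v b$ is then a multiple of $\{ \bar w_{j_1}, \dots, \bar w_{j_r} \}$, which is zero by (\ref{equa:steinberg}).
\end{proof}

\subsection{Multiplication by the symbol}

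\begin{lemm} \label{lemm:mu}
\ 
\begin{enumerate}
\item Multiplication by $\sigma$ at generic points defines maps of complexes $\mu_Y: H_{Y,E} \to R_Y$ and $\mu_X: H_{X,D} \to R_X$, the sources being placed in degree zero.
\item The induced map $\mu_X: H^n(X, H_{X,D}) \to \HH^n(X, R_X)$ is injective.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The case of $X$ is the case $\pi = \mathrm{id}$. Let $U \in Y_{Nis}$ be connected, $b \in H_{Y,E}(U)$, and $y \in U_K^{(1)}$. We must show that $\partial_y(\sigma b) = 0$, and we know that $\partial_y b = 0$. If $y$ does not lie over $E$, then the $t_i$ are units at $y$ and (M2) applies. If $y$ lies over $E$, choose a uniformiser $\varpi$ at $y$ and write $\sigma = \tau + \tau' \{-\varpi\}$, where $\tau$ and $\tau'$ are integral combinations of symbols of units at $y$. The closure $Z$ of $y$ in $U$ is a component of some $U \times_Y E_j$, so (\ref{equa:spec}) gives $\partial_y(\{-\varpi\} b) = b|_Z = 0$. Again (M2) shows that $\partial_y(\sigma b) = 0$.

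(2) We extend $\mu_X$ to the face complex. For $U \in X_{Nis}$ write $U_I = U \times_X X_I$. Define $\mu: \Phi^q(H) \to R^q_X$ by sending $b \in H(U_I)$ to $(-1)^q \sigma_I b$, placed at the generic points of $U_I$. Let $y$ be a point of codimension one of the regular scheme $(U_I)_K$. If $y$ lies on no smaller face, then $\partial_y(\sigma_I b) = 0$ by (M2). Otherwise $y$ is a generic point of exactly one $U_{I - i_m}$, and $t_{i_m}/t_i$ is a uniformiser at $y$ for any $i \in I - i_m$. Lemma~\ref{lemm:symbol}(2), (M2) and (\ref{equa:spec}) give
\[ \partial_y(\sigma_I b) = (-1)^{m-1} \sigma_{I - i_m} \cdot b|_{U_{I - i_m}}; \]
here the sign from moving $\{-t_{i_m}/t_i\}$ past $\sigma_{I - i_m}$ cancels the sign from (M2). Hence $d\mu = \mu\delta$, and $\mu$ restricts to $\mu_X$ on $H_{X,D}$.

At the vertex $I = \{0\}$ we have $\sigma_I = 1$, and the generic point of $X_I$ has residue field $K$. So $\Tr_X \circ \mu_X \circ \varepsilon$ is $(-1)^n$ times the inclusion $H(S) \subset M_0(K)$. Since $\varepsilon$ is bijective (Lemma~\ref{lemm:face}), $\mu_X$ is injective on $H^n$.
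\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The composition
\[ H_{X,D} \longrightarrow \pi_* H_{Y,E} \xrightarrow{\ \mu_Y\ } \pi_* R_Y \xrightarrow{\ \Tr_\pi\ } R_X \]
is $\deg \pi \cdot \mu_X$. Indeed, for connected $U \in X_{Nis}$ the algebra $k(U) \otimes_{k(X)} k(Y)$ is a product of fields whose degrees over $k(U)$ add up to $\deg \pi$, and (M1) applies. By Lemma~\ref{lemm:R}(1) the terms of $R_Y$ have no higher direct images, so $\HH^n(X, \pi_* R_Y) = \HH^n(Y, R_Y)$. Thus for $c \in H^n(X, H_{X,D})$ we have
\[ \mu_X(\deg \pi \cdot c) = \Tr_\pi \mu_Y (\pi^* c). \]
If $\pi^* c = 0$, then $\deg \pi \cdot c = 0$ by Lemma~\ref{lemm:mu}(2).
\end{proof}

\section{Vanishing of the Suslin complex} \label{sec:vanishing}

In this section we prove the main theorem. We first isolate the part of its hypothesis that the argument uses.

\subsection{Effaceable presheaves}

\begin{defi}
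Let $\ell$ be a prime. A presheaf $F$ on $Sm(k)$ is \emph{$\ell$-effaceable} if for every connected $T \in Sm(k)$ and every $s \in F(T)$, there is an alteration $T' \to T$ of degree prime to $\ell$ with the following property: whenever a morphism $Y \to T$ in $Sm(k)$ factors through $T'$, the image of $s$ in $F_{Nis}(Y)$ is zero.
\end{defi}

\begin{theo} \label{theo:efface}
Let $\ell \neq p$ be a prime, and $F$ an $\ell$-effaceable presheaf of $\zll$-modules with transfers on $Sm(k)$. Then $\uC_*(F)_{Nis}$ is acyclic.
\end{theo}

\begin{proof}
Write $C = \uC_*(F)$. Suppose that $C_{Nis}$ is not acyclic, and let $n$ be least such that $H = h_n(F)_{Nis}$ is nonzero. By Theorem~\ref{theo:voe}, $H$ is a homotopy invariant sheaf of $\zll$-modules with transfers. By the choice of $n$, the sequence
\[ 0 \to H \to (C_n / \mathrm{im}\, C_{n+1})_{Nis} \to (C_{n-1})_{Nis} \to \dots \to (C_0)_{Nis} \to 0 \]
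is exact. This resolution of $H$ maps to an injective resolution $H \to Q^\bullet$ in the category of sheaves on $Sm(k)$. Put $B_b = Q^{n-b}$. We obtain a map of chain complexes of presheaves
\[ \varphi: C \to B \]
which induces the sheafification map $h_n(F) \to H$ on $n$th homology presheaves. We will show that $h_n(F)(S) \to H(S)$ is zero for every connected $S \in Sm(k)$. This forces $H = 0$, a contradiction.

\emph{Reduction to the component $\varphi_0$.} For a complex of presheaves $A$, let $\Tot A(\Delta^\bullet \times S)$ be the direct sum total complex of the double complex $A_b(\Delta^a \times S)$. If the homology presheaves of $A$ are homotopy invariant, then the inclusion of $A(S)$ as the edge $a = 0$ is a quasi-isomorphism. This follows from the spectral sequence of the filtration by $a$, which is bounded below and exhaustive. By Theorem~\ref{theo:voe} this applies to both $C$ and $B$. So $\alpha$ and $\gamma$ are quasi-isomorphisms in the commutative diagram
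\[ \xymatrix{
C(S) \ar[r]^-\alpha \ar[d]_\varphi & \Tot C(\Delta^\bullet \times S) \ar[d]^{\Tot \varphi} & C(S) \ar[l]_-\beta \\
B(S) \ar[r]_-\gamma & \Tot B(\Delta^\bullet \times S).
} \]
Here $\beta$ is the inclusion of the other edge, $b = 0$, of $C_b(\Delta^a \times S) = F(\Delta^b \times \Delta^a \times S)$. By symmetry it too is a quasi-isomorphism. Hence it suffices to show that $\Tot \varphi \circ \beta$ is zero on $n$th homology.

By the normalisation theorem for simplicial abelian groups, each class in $h_n(F)(S)$ is represented by a section $s$ of $F$ on $X = \Delta^n \times S$ which vanishes on every component of $D$. The image of $s$ under $\Tot \varphi \circ \beta$ is
\[ z = \varphi_0(s) \in B_0(\Delta^n \times S) = Q^n(X). \]
We must show that $z$ is a boundary in $\Tot B(\Delta^\bullet \times S)$.

\emph{The relative class of $z$ is zero.} The section $z$ is a cocycle of $Q^\bullet(X)$, because $C_{-1} = 0$, and it vanishes on the components of $D$. By Lemma~\ref{lemm:split}, $Q^\bullet_{X,D}$ is a resolution of $H_{X,D}$. So $z$ defines a class $[z] \in H^n(X, H_{X,D})$.

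Let $X' \to X$ be an alteration effacing $s$ as in the definition. Apply Theorem~\ref{theo:gabber} to $X'$ and the preimage of $D$. We get a pair $(Y,E)$ and an alteration $\pi: Y \to X$ of degree prime to $\ell$, such that $E = \pi^{-1}(D)_{red}$ and $\pi^* s = 0$ in $F_{Nis}(Y)$. As $Q^n$ is a sheaf, $\pi^* z = \varphi_0(\pi^* s) = 0$. By Lemma~\ref{lemm:split} again, $Q^\bullet_{Y,E}$ is a resolution of $H_{Y,E}$, and by naturality $\pi^*[z]$ is the class of the cocycle $\pi^* z$. Thus $\pi^*[z] = 0$. Since $\deg \pi$ is invertible on $H$, Proposition~\ref{prop:key} gives $[z] = 0$.

\emph{The section $z$ is a boundary.} By Lemma~\ref{lemm:face}, the inclusion $Q^\bullet_{X,D} \to \Tot \Phi^\bullet(Q^\bullet)$ is a quasi-isomorphism. The terms of its target have no higher cohomology on $X$, since the $Q^j$ are injective. So $H^n(X, H_{X,D})$ is computed by the double complex $\bigoplus_I Q^\bullet(X_I)$. As $[z] = 0$, the element $z$, placed in the summand $I = \{0, \dots, n\}$, is a coboundary in the total complex. Now add up the identifications $X_I = \Delta^a \times S$ to get maps
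\[ \bigoplus_{|I| = a + 1} Q^j(X_I) \to Q^j(\Delta^a \times S) = B_{n-j}(\Delta^a \times S). \]
They carry $\delta$ to the alternating sum of the face maps, so they form a map of double complexes, and they send $z$ to $z$. Hence $z$ is a boundary in $\Tot B(\Delta^\bullet \times S)$.
\end{proof}

\subsection{The cdh topology}

\begin{theo}[{cf. \cite[Theorem 5.3.1]{Kel13}}] \label{theo:main}
If $F$ is a presheaf with transfers on $Sch(k)$ with $F_{cdh} \otimes \zpi = 0$, then $\uC_*(F|_{Sm(k)})_{Nis} \otimes \zpi$ is acyclic.
\end{theo}

\begin{proof}
Let $\ell \neq p$ be a prime. Every section of $F \otimes \zll$ vanishes on some cdh cover. By Lemma~\ref{lemm:cdh}, a section over a connected $T \in Sm(k)$ therefore vanishes on a Nisnevich cover of an alteration $T' \to T$ of degree one. This cover pulls back to a Nisnevich cover of any $T'$-scheme. So $(F \otimes \zll)|_{Sm(k)}$ is $\ell$-effaceable, and Theorem~\ref{theo:efface} shows that $\uC_*(F|_{Sm(k)})_{Nis} \otimes \zll$ is acyclic. The stalks of the homology sheaves of $\uC_*(F|_{Sm(k)})_{Nis} \otimes \zpi$ are thus $\zpi$-modules whose localisations at all maximal ideals vanish, and so they are zero.
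\end{proof}

\begin{rema}
The characteristic is inverted only because Theorem~\ref{theo:gabber} requires $\ell \neq p$. The transfers of $F$ are used only between smooth schemes.
\end{rema}

\subsection{The $\ldh$ topology}

This subsection is not needed for Theorem~\ref{theo:main}. In the terminology of \cite{Kel13}, every $\ldh$ cover of $T$ is refined by a composition $V' \to V \to T$, where $V \to T$ is a cdh cover and $V' \to V$ is finite and flat of degree everywhere prime to $\ell$. So if a presheaf $F$ on $Sm(k)$ has $F_{\ldh} = 0$, then for each $s \in F(T)$ there is such a composition for which $s$ vanishes on every smooth $k$-scheme mapping to $T$ through $V'$.

\begin{coro}
Let $\ell \neq p$ be a prime, and $F$ a presheaf of $\zll$-modules with transfers on $Sm(k)$ with $F_{\ldh} = 0$. Then $\uC_*(F)_{Nis}$ is acyclic.
\end{coro}

\begin{proof}
We check that $F$ is $\ell$-effaceable by the usual Sylow argument (cf. \cite[Expos{\'e} II]{ILO14}). Let $V' \to V \to T$ be as above, with $T$ smooth and connected. It suffices to find an alteration $T' \to T$ of degree prime to $\ell$ and a Nisnevich cover of $T'$ which maps to $V'$ over $T$. By Lemma~\ref{lemm:cdh} we may assume that $V$ is a Nisnevich cover of an alteration $T_1 \to T$ of degree one.

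Choose a finite normal extension $N/k(T)$ into which all the generic residue fields of $V'$ embed. Let $L$ be the fixed field of a Sylow $\ell$-subgroup of $\mathrm{Aut}(N/k(T))$. Then $[N:L]$ is a power of $\ell$, and $[L:k(T)]$ is prime to $\ell$ because $\ell \neq p$. Let $T'$ be the normalisation of $T_1$ in $L$, and let $W' \to W \to T'$ be the base change of $V' \to V \to T_1$.

The generic residue fields of $W'$ embed in $N$ over $L$, so their degrees over those of $W$ are powers of $\ell$. The degree of $W' \to W$ is prime to $\ell$, so above each generic point of $W$ one of these residue degrees equals one. As $W$ is normal and $W' \to W$ is finite, the closures of such points give a section $W \to W'$. So the Nisnevich cover $W$ of $T'$ maps to $V'$ over $T$.
\end{proof}

\end{document}
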